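\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\I}{\mathrm{I}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{\bf Dependent censoring in elliptical models\\ with an unknown generator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a survival time $T$ and a censoring time $C$ that are observed only through their minimum and an indicator of which one came first. These data do not determine the joint law of $(T,C)$ in general, but it has been known since the 1970s that they do when this law is bivariate normal. We prove that elliptical symmetry is enough: a bivariate elliptical law with unbounded support is determined by the law of the data among all bivariate elliptical laws. The radial distribution is left unspecified, so that the margins and the copula all range over infinite dimensional families. No covariates, densities, moments or regularity of the tails are required. The location and the association between $T$ and $C$ are already determined by the tails of the observed law. We also allow for an unknown power transformation of the time scale, and we construct a consistent estimator of the joint law. The results apply equally to two competing risks and to the Roy model with a single cross-section.
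\end{abstract}

\section{Introduction}\label{sec1}

In many studies of the time to an event, follow-up can be ended by a second event. A patient may die of another cause, or withdraw because of failing health. One then records the smaller of the two times together with its cause, which is known as the \textit{identified minimum}. When the two times are related one speaks of \textit{dependent censoring} or of \textit{dependent competing risks}. Tsiatis \cite{Tsi} showed that such data can always be explained by independent times. Neither the dependence nor the marginal survival function can therefore be learned without a model.

Several types of model have been proposed. Zheng and Klein \cite{ZK} leave the margins free and take the copula to be known, whereas Schwarz et al.\ \cite{SJV} study what can be said about the copula when margins are known. Czado and Van Keilegom \cite{CVK} identify a parametric copula together with parametric margins, and D'Haen et al.\ \cite{DVV} use flexible parametric margins for quantile regression. The recent paper \cite{Arch} identifies certain Archimedean generators nonparametrically, again with parametric margins. Another line of work relies on covariates, see Heckman and Honor\'e \cite{HH89}, Abbring and van den Berg \cite{AB}, Deresa and Van Keilegom \cite{DVK24} and Tedesco \cite{Ted}.

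The classical positive result needs no covariates. N\'adas \cite{Nad} and Basu and Ghosh \cite{BG} proved that a bivariate normal law is determined by its identified minimum. Deresa and Van Keilegom \cite{DVK20} extended this to times that are normal after a parametric transformation. In economics the same structure is called the \textit{Roy model}: each worker chooses the better paid of two sectors, and only the wage in that sector is seen. Heckman and Honor\'e \cite{HH90} showed that this model is identified from one cross-section under normality, and that it is not identified for general skill distributions.

This raises the question of how much of the normal assumption is really needed. A normal law has elliptical contours, and it has a particular radial profile. The arguments for the normal case use the explicit form of that profile, for which there is rarely a good justification in applications. To the best of our knowledge, it has remained open whether the contours alone identify the model. We answer this question affirmatively for all elliptical laws with unbounded support. The class contains the normal, Student, Cauchy, Laplace and power exponential laws and all normal scale mixtures, and one does not need to know to which of these families, if any, the law belongs.

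Like Czado and Van Keilegom \cite{CVK}, we first extract information from limits at the ends of the time axis and then identify the remaining components in turn. In a parametric model such limits can be computed explicitly. Here the tails are arbitrary, and the unknown radial law has to be eliminated by comparing the tails with each other. The model is presented in Section \ref{sec2} and its identifiability in Section \ref{sec3}. Section \ref{sec4} deals with estimation, and Section \ref{sec5} lists the questions that remain. All proofs are in the Appendix.

\section{The model}\label{sec2}

Let $T$ and $C$ be the survival and censoring times, measured on a scale such as the logarithmic one, so that they take values in $\R$. The data are $Y=\min(T,C)$ and $\Delta=\I(T\le C)$. We suppose that $(T,C)$ has a nondegenerate elliptical law, that is (see Cambanis et al.\ \cite{CHS}),
\[
(T,C)^\top=\mu+RAU,
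\]
where $\mu\in\R^2$, $A$ is an invertible $2\times2$ matrix, $U$ is uniform on the unit circle, and $R\ge0$ is independent of $U$. The law $\nu$ of $R$ is arbitrary. When $(T,C)$ has a density, specifying $\nu$ amounts to specifying the density generator.

The matrix $A$ can be rescaled at the expense of $R$, and rotated or reflected without changing the law. We remove this redundancy as follows. Let $A_1,A_2$ be the rows of $A$, and choose the scale so that $|\det A|=\|A_2-A_1\|$. Take orthonormal coordinates whose second axis points along $A_2-A_1$. Both rows then have the same first coordinate, which equals $1$ for a suitable orientation of the first axis. Hence the model can be written as
\begin{equation}\label{model}
T=X+aV,\qquad C=X+bV,\qquad (X,V)^\top=z+RU,
\end{equation}
with $a<b$ and $z=(z_1,z_2)^\top\in\R^2$. We put $\theta=(a,b,z)$ and $\alpha=(\theta,\nu)$, and write $\Pp_\alpha$ for the law of $(Y,\Delta)$. In this notation
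\[
\Delta=\I(V\ge0),\qquad Y=X+aV\ \text{ if }\Delta=1,\qquad Y=X+bV\ \text{ if }\Delta=0 .
\]
The correlation parameter of $(T,C)$ is $\varrho=(1+ab)/\sqrt{(1+a^2)(1+b^2)}$. When $\nu(\{0\})=0$, Kendall's tau equals $(2/\pi)\arcsin\varrho$, see Lindskog et al.\ \cite{LMS}.

Our only assumption will be that
\begin{equation}\label{unb}
\Pp(R>r)>0\quad\text{for all } r>0 .
\end{equation}
It holds if and only if $Y$ is unbounded, so it is a property of the observed law. In particular it holds whenever the density generator is positive.

\section{Identifiability}\label{sec3}

We proceed in two steps. The finite dimensional parameter is identified first, with $\nu$ unknown (Theorem \ref{Th1}), and $\nu$ is identified next (Theorem \ref{Th2}). Throughout, $\tilde\alpha=(\tilde\theta,\tilde\nu)$ is a second parameter value of model \eqref{model}, on which no condition is imposed.

\begin{Theorem}[Location and shape]\label{Th1}
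Assume that $\nu$ satisfies \eqref{unb}. If, for some $L>0$, the laws $\Pp_\alpha$ and $\Pp_{\tilde\alpha}$ coincide on $\{y:|y|>L\}\times\{0,1\}$, then $\theta=\tilde\theta$.
\end{Theorem}

The observed law has four tails, a left and a right one for each value of $\Delta$, and all four are driven by the tail of $R$. The ratio of the two uncensored tails determines $a$, and the ratio of the two censored tails determines $b$. The location $z$ appears only at the next order, where it has to be separated from a change in $\nu$. This is possible because a change in $\nu$ acts on the four tails in the same way, whereas a shift of $z$ does not. Since the tail of $R$ need not have any asymptotic expansion, we make these comparisons through moments. We let their order tend to infinity if all moments exist, and use analytic continuation in the order otherwise.

Note that the sufficient conditions in \cite{CVK} ask that conditional probabilities such as $\Pp(T\le y\,|\,C=y)$ vanish at one end of the time axis. For the bivariate Student law both limits lie strictly between $0$ and $1$. Theorem \ref{Th1} needs no condition of this kind.

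\begin{Theorem}[Radial distribution]\label{Th2}
If $\theta=\tilde\theta$ and $\Pp_\alpha=\Pp_{\tilde\alpha}$, then $\nu=\tilde\nu$.
\end{Theorem}

This step is not immediate, because censoring prevents us from observing any complete one-dimensional projection of $(T,C)$. We use instead the asymmetry that censoring creates. It is related to $\nu$ by a Volterra equation whose solution is unique. Combining the two theorems gives the main result.

\begin{Theorem}[Identifiability]\label{Th3}
Assume that $\nu$ satisfies \eqref{unb}. If $\Pp_\alpha=\Pp_{\tilde\alpha}$, then $\alpha=\tilde\alpha$. Thus a bivariate elliptical law with unbounded support is determined, among all bivariate elliptical laws, by the law of its identified minimum.
\end{Theorem}

In particular, the marginal laws of $T$ and $C$, their copula and Kendall's tau are identified. Changing signs gives the same statement for the identified maximum, which is the Roy model. If covariates are present, the theorem can be applied conditionally on them, so the location, the shape and the radial law may all depend on the covariates in an arbitrary way.

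Some condition on the support is needed. If $z_2>0$ and $R\le z_2$, then $C$ is never observed and $b$ is not identified. We do not treat bounded laws under which both outcomes occur.

The scale on which the law is elliptical need not be fully known. Following Deresa and Van Keilegom \cite{DVK20}, who treat the normal case, consider the transformations of Yeo and Johnson \cite{YJ},
\[
H_\lambda(y)=\begin{cases}\{(1+y)^\lambda-1\}/\lambda, & y\ge0,\\ -\{(1-y)^{2-\lambda}-1\}/(2-\lambda), & y<0,\end{cases}\qquad 0<\lambda<2 .
\]

\begin{Theorem}[Unknown transformation]\label{Th4}
Assume that $(H_\lambda(T),H_\lambda(C))$ follows model \eqref{model} with parameter $\alpha$, that $\nu$ satisfies \eqref{unb}, and that $\E R^p<\infty$ for some $p>0$. If $(\tilde\lambda,\tilde\alpha)$ leads to the same law of $(Y,\Delta)$, then $\lambda=\tilde\lambda$ and $\alpha=\tilde\alpha$.
\end{Theorem}

\section{Parameter estimation}\label{sec4}

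Let $(Y_i,\Delta_i)$, $i=1,\ldots,n$, be i.i.d.\ with law $\Pp_{\alpha_0}$, where $\alpha_0=(\theta_0,\nu_0)$. As no density is assumed, we use the minimum distance method of Wolfowitz \cite{Wol}. Let $F_\alpha(y,\delta)=\Pp_\alpha(Y\le y,\Delta=\delta)$, let $\hat F_n(y,\delta)$ be its empirical counterpart, and fix a positive integrable function $\omega$. Define
\[
Q_n(\alpha)=\sum_{\delta=0}^1\int\big\{F_\alpha(y,\delta)-\hat F_n(y,\delta)\big\}^2\omega(y)\,dy .
\]
Let $\Theta$ be a compact subset of $\{a<b\}\times\R^2$. We take for $\hat\alpha_n=(\hat\theta_n,\hat\nu_n)$ any value that comes within $1/n$ of the infimum of $Q_n$ over all $\theta\in\Theta$ and all laws $\nu$ on $[0,\infty)$. Note that $Q_n$ is a convex quadratic function of $\nu$ for fixed $\theta$.

\begin{Theorem}[Consistency]\label{Th5}
Assume that $\theta_0\in\Theta$, that $\nu_0$ satisfies \eqref{unb} and that $\nu_0(\{0\})=0$. Then, almost surely, $\hat\theta_n\to\theta_0$ and $\hat\nu_n\to\nu_0$ weakly, and the fitted survival functions of $T$ and $C$ converge uniformly to the true ones.
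\end{Theorem}

\section{Discussion and future research}\label{sec5}

Our results show that identification in the bivariate normal model is a consequence of its symmetry, and does not depend on the Gaussian form of the density. The dependence between survival and censoring can thus be recovered without covariates in a model where neither the margins nor the copula are parametric.

Several questions are left open. Laws with bounded support are not covered by Theorem \ref{Th1}. The proof uses all four tails, so it does not apply when follow-up ends at a fixed time, or when $\Delta$ is not recorded. We have also not studied rates of convergence, nor the extension to more than two dependent risks.

\appendix
\section*{Appendix: Proofs}
\setcounter{section}{1}
\setcounter{Theorem}{0}
\setcounter{equation}{0}

We write $x_+=\max(x,0)$ and $x_-=\max(-x,0)$. For $c\in\R$, $w\in\R^2$ and $r\ge0$, let
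\[
N_{c,w}(r,\varphi)=\{w_1+r\cos\varphi+c(w_2+r\sin\varphi)\}_+\,\I(w_2+r\sin\varphi>0),
\]
and define
\[
\Phi_{c,w}(s,r)=\frac1{2\pi}\int_{\{N_{c,w}>0\}}N_{c,w}(r,\varphi)^s\,d\varphi,\qquad
k_c(s)=\frac1{2\pi}\int_0^{\pi/2+\arctan c}(\cos\varphi+c\sin\varphi)^s\,d\varphi ,
\]
where the first integral is over one period. For real $s\ge0$, $k_c(s)$ is positive and strictly increasing in $c$. Hence
\begin{equation}\label{mono}
c\mapsto k_c(s)/k_{-c}(s)\ \text{ is strictly increasing for every } s\ge0 .
\end{equation}
For $1\le s<\infty$ and for $s=\infty$ we put
\[
u_c(s)=\frac{k_c(s-1)}{k_c(s)},\quad v_c(s)=\frac1{2\pi s\,k_c(s)},\qquad
u_c(\infty)=\frac1{\sqrt{1+c_+^2}},\quad v_c(\infty)=c_- ,
\]
and
\begin{equation}\label{defD}
D_c(s;w)=u_c(s)(w_1+cw_2)+v_c(s)w_2 .
\end{equation}
The first lemma says that, for large $r$, moving the centre to $w$ has the same effect on the moment of order $s$ as increasing the radius by $D_c(s;w)$.

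\begin{Lemma}\label{L1}
Fix $c$ and $w$.
\begin{itemize}
\item[(a)] There exists $r_0\ge1$ such that, for $r>r_0$ and $\Re s>-1$,
\[
\Phi_{c,w}(s,r)=k_c(s)r^s+\ell_{c,w}(s)r^{s-1}+\mathcal E(s,r)r^{s-2}.
\]
The functions $k_c$, $\ell_{c,w}$ and $\mathcal E(\cdot,r)$ are holomorphic on $\Re s>-1$, and $\mathcal E$ is bounded uniformly in $r>r_0$ and locally uniformly in $s$. For real $s\ge1$ we have $\ell_{c,w}(s)=s\,k_c(s)D_c(s;w)$.
\item[(b)] As the real numbers $r$ and $s$ tend to infinity, at arbitrary relative rates,
\[
k_c(s)^{1/s}\to\sqrt{1+c_+^2}\qquad\text{and}\qquad \{\Phi_{c,w}(s,r)/k_c(s)\}^{1/s}-r\to D_c(\infty;w).
\]
\end{itemize}
\end{Lemma}

\begin{proof}
Put $x=1/r$ and $n_x(\varphi)=x(w_1+cw_2)+\cos\varphi+c\sin\varphi$. For small $|x|$, the set where $n_x>0$ and $\sin\varphi>-xw_2$ is a single arc $(\varphi_0,\varphi_1)$. Here $\varphi_0=-\arcsin(xw_2)$, and $\varphi_1$ is the simple zero of $n_x$ near $\pi/2+\arctan c$. Both depend smoothly on $x$, and $n_x(\varphi_0)$ is close to $1$. We have $\Phi_{c,w}(s,r)=r^sF(s,x)$, where
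\[
F(s,x)=\frac1{2\pi}\int_{\varphi_0}^{\varphi_1}n_x(\varphi)^s\,d\varphi,\qquad F(s,0)=k_c(s).
\]
After the substitution $\varphi=\varphi_1-(\varphi_1-\varphi_0)t$ we can write $n_x=t\,h(t,x)$, with $h$ smooth and positive for $0\le t\le1$ and small $|x|$. Thus $F=(2\pi)^{-1}(\varphi_1-\varphi_0)\int_0^1t^sh(t,x)^sdt$. This function is holomorphic on $\Re s>-1$ and smooth in $x$, with derivatives bounded locally uniformly in $s$. Taylor's formula in $x$ gives the expansion in (a), with $\ell_{c,w}(s)=\partial_xF(s,0)$. For real $s\ge1$,
\begin{equation}\label{der}
2\pi\,\partial_xF(s,x)=s(w_1+cw_2)\int_{\varphi_0}^{\varphi_1}n_x^{s-1}d\varphi+\frac{w_2}{\sqrt{1-x^2w_2^2}}\,n_x(\varphi_0)^s ,
\end{equation}
and setting $x=0$ gives the formula for $\ell_{c,w}$.

For (b), the function $n_0$ has the unique maximiser $\varphi^*=(\arctan c)_+$ on $[0,\pi]$, with $n_0(\varphi^*)=\sqrt{1+c_+^2}$ and $n_0'(\varphi^*)=-c_-$. This gives the first limit. Let $\Pi_{s,x}$ be the probability measure on $(\varphi_0,\varphi_1)$ with density proportional to $n_x^{s-1}$. Since $n_x(\varphi_0)^s=-s\int_{\varphi_0}^{\varphi_1}n_x^{s-1}n_x'\,d\varphi$, equation \eqref{der} becomes
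\[
\frac1s\,\partial_x\log F(s,x)=\frac{w_1+cw_2-w_2(1-x^2w_2^2)^{-1/2}\int n_x'\,d\Pi_{s,x}}{\int n_x\,d\Pi_{s,x}} .
\]
As $x\to0$, $n_x\to n_0$ uniformly and the ends of the arc converge. Because the maximiser is unique, $\Pi_{s,x}$ converges weakly to the point mass at $\varphi^*$ when $s\to\infty$ and $x\to0$. The right hand side therefore tends to $(w_1+cw_2+c_-w_2)/\sqrt{1+c_+^2}=D_c(\infty;w)$. Integrating over $x\in[0,1/r]$, we obtain
\[
\{\Phi_{c,w}(s,r)/k_c(s)\}^{1/s}=r\exp\big[\{D_c(\infty;w)+o(1)\}/r\big]=r+D_c(\infty;w)+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
We index the four tails by $i=(\varepsilon,\eta)\in\{-1,1\}^2$. Let $c(1)=a$ and $c(-1)=b$, and put
\[
c_i=\varepsilon\eta\,c(\eta),\qquad w_i=(\varepsilon z_1,\eta z_2),\qquad N_i=(\varepsilon Y)_+\I(\eta V>0).
\]
On $\{\eta V>0\}$ we have $\varepsilon Y=\varepsilon X+c_i\,\eta V$, and $(\varepsilon X,\eta V)$ is distributed as $w_i+RU$. Hence $N_i$ has the law of $N_{c_i,w_i}(R,\varphi)$, with $\varphi$ uniform and independent of $R$. We abbreviate $k_i=k_{c_i}$ and $\ell_i=\ell_{c_i,w_i}$, and mark with a tilde the quantities that belong to $\tilde\alpha$.

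Up to a null set, $V=0$ only if $R=0$ and $z_2=0$, and then $Y=z_1$. After increasing $L$ so that $L>\max(1,|z_1|,|\tilde z_1|)$, the laws of $N_i$ and $\tilde N_i$ therefore agree on $(L,\infty)$. Now $N_i$ is unbounded if and only if $R$ is, and by Lemma \ref{L1}(a) these two variables have finite moments of the same positive orders. So $\tilde\nu$ also satisfies \eqref{unb}, and
\[
s_0=\sup\{s\ge0:\E R^s<\infty\}\in[0,\infty]
\]
is the same for both parameters. Distinguishing two cases, we will show that
\begin{equation}\label{claim}
(a,b)=(\tilde a,\tilde b),\quad\text{and}\quad e_i=D_{c_i}(s_0+1;\tilde w_i-w_i)\ \text{ does not depend on } i .
\end{equation}

\medskip\noindent\textit{Case 1: $s_0<\infty$.} Take $r_0$ large enough for all the pairs $(c_i,w_i)$ and $(\tilde c_i,\tilde w_i)$ in Lemma \ref{L1}(a). For $\Re s<s_0$ let
\[
m(s)=\int_{(r_0,\infty)}r^s\nu(dr),\qquad M_i(s)=\E\{N_i^s\,\I(N_i>L)\},
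\]
so that $M_i=\tilde M_i$. We use Landau's theorem: the Laplace transform of a positive measure is singular at its abscissa of convergence, when the latter is finite (Widder \cite[Chapter II, Theorem 5b]{Wid}). It shows that $m$ has no holomorphic extension to a neighbourhood of $s_0$.

On the strip $-1<\Re s<s_0$, the difference between $M_i(s)$ and $\int_{(r_0,\infty)}\Phi_{c_i,w_i}(s,r)\nu(dr)$ equals
\[
\E\{N_i^s\,\I(N_i>L,R\le r_0)\}-\E\{N_i^s\,\I(0<N_i\le L,R>r_0)\}.
\]
The first term is entire. The second is holomorphic on $\Re s>-1$, since it is finite for $-1<s\le0$ by Lemma \ref{L1}(a). Inserting the expansion of that lemma in $M_i=\tilde M_i$, we find on the strip that
\begin{equation}\label{mellin}
k_i(s)m(s)-\tilde k_i(s)\tilde m(s)+\ell_i(s)m(s-1)-\tilde\ell_i(s)\tilde m(s-1)=h_i(s),
\end{equation}
where $h_i$ is holomorphic on $-1<\Re s<s_0+2$.

The functions $m(s-1)$ and $\tilde m(s-1)$ are holomorphic on $\Re s<s_0+1$. Hence each $k_im-\tilde k_i\tilde m$ extends holomorphically across $s_0$, and so does $(k_i\tilde k_j-k_j\tilde k_i)m$ for any $i,j$. By Landau's theorem, $k_i\tilde k_j-k_j\tilde k_i$ vanishes at $s_0$. For $i=(1,\eta)$ and $j=(-1,\eta)$ we have $c_j=-c_i$, so \eqref{mono} gives $c_i=\tilde c_i$. Thus $(a,b)=(\tilde a,\tilde b)$ and $k_i=\tilde k_i$. As $k_i(s_0)>0$, it also follows that $m-\tilde m$ extends holomorphically across $s_0$.

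Next we eliminate $m(s)-\tilde m(s)$ between equations $i$ and $j$ of \eqref{mellin}:
\[
(k_j\ell_i-k_i\ell_j)(s)\,m(s-1)-(k_j\tilde\ell_i-k_i\tilde\ell_j)(s)\,\tilde m(s-1)=(k_jh_i-k_ih_j)(s).
\]
By analytic continuation this identity holds on $-1<\Re s<s_0+1$. Both its right hand side and $(m-\tilde m)(s-1)$ extend across $s_0+1$. The same is therefore true of
\[
\big\{k_j(\ell_i-\tilde\ell_i)-k_i(\ell_j-\tilde\ell_j)\big\}(s)\;m(s-1).
\]
By Landau's theorem again, the factor in braces vanishes at $s_0+1$. So the value of $(\tilde\ell_i-\ell_i)/k_i$ at $s_0+1$, which is $(s_0+1)e_i$, does not depend on $i$. This proves \eqref{claim}.

\medskip\noindent\textit{Case 2: $s_0=\infty$.} For real $t$, $y$ and $s\ge1$, let
\[
M_i(s,t)=\E\{(\varepsilon Y-t)_+^s\,\I(\eta V>0)\},\qquad G(s,y)=\E(R+y)_+^s .
\]
We write $O^*$ for a term bounded in absolute value by $K^s$ for all large $s$, where $K$ does not depend on $s$. By assumption, $M_i(s,t)=\tilde M_i(s,t)+O^*$ for each $t$. Put $d_i=D_{c_i}(\infty;w_i)$ and $u_i=u_{c_i}(\infty)$. We apply Lemma \ref{L1}(b) with $w=w_i-(t,0)$, and note that a bounded range of radii contributes only $O^*$. For all fixed $t$ and $\delta>0$ this gives
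\begin{equation}\label{sand}
G(s,d_i-u_it-\delta)+O^*\ \le\ \frac{M_i(s,t)}{k_i(s)}\ \le\ G(s,d_i-u_it+\delta)+O^* ,
\end{equation}
and likewise for $\tilde\alpha$.

By \eqref{unb}, $G(s,0)^{1/s}\to\infty$, and by Minkowski's inequality $|G(s,y)^{1/s}-G(s,0)^{1/s}|\le|y|$. It follows that
\[
M_i(s,0)^{1/s}/G(s,0)^{1/s}\to\sqrt{1+(c_i)_+^2}.
\]
Taking the ratio of these limits for $i=(1,\eta)$ and $i=(-1,\eta)$ shows that $(1+c_+^2)/(1+c_-^2)$ has the same value at $c=\eta c(\eta)$ and at $c=\eta\tilde c(\eta)$. This function of $c$ is strictly increasing, so $(a,b)=(\tilde a,\tilde b)$.

We now have $k_i=\tilde k_i$, $u_i=\tilde u_i$ and $e_i=\tilde d_i-d_i$. Suppose that $e_i>e_j$ for some $i,j$, and let $\delta=(e_i-e_j)/6$. Choose $t_i$ and $t_j$ such that $d_i-u_it_i+\delta=0$ and $d_j-u_jt_j-\delta=0$. Applying \eqref{sand} to both parameters, first for $(i,t_i)$ and then for $(j,t_j)$, we get
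\[
\tilde G(s,e_i-2\delta)\le G(s,0)+O^*\le\tilde G(s,e_j+2\delta)+O^* .
\]
On the other hand, $e_i-2\delta$ exceeds $e_j+2\delta$ by $2\delta$. By convexity, for every large $r$,
\[
\tilde G(s,e_i-2\delta)-\tilde G(s,e_j+2\delta)\ge2\delta s\,(r+e_j+2\delta)^{s-1}\,\tilde\nu\big((r,\infty)\big).
\]
Since $\tilde\nu$ has unbounded support, this difference is not $O^*$. The contradiction proves \eqref{claim}.

\medskip\noindent\textit{Conclusion.} Let $\zeta=\tilde z-z$, and let $e$ be the common value in \eqref{claim}. Write $u_i,v_i$ for the values of $u_{c_i},v_{c_i}$ at $s_0+1$. By \eqref{defD},
\begin{equation}\label{four}
e=\varepsilon\,u_i\{\zeta_1+c(\eta)\zeta_2\}+\eta\,v_i\zeta_2\qquad\text{for all } i=(\varepsilon,\eta).
\end{equation}
Dividing by $u_i>0$ and summing over $\varepsilon$ gives $e=\eta\,\kappa_\eta\zeta_2$, where
\[
\kappa_\eta=\sum_\varepsilon\frac{v_i}{u_i}\Big/\sum_\varepsilon\frac1{u_i}\ \ge0 .
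\]
If $s_0<\infty$, both $\kappa_1$ and $\kappa_{-1}$ are positive. If $s_0=\infty$, then $\kappa_\eta>0$ whenever $c(\eta)\ne0$, and this holds for at least one $\eta$ because $a<b$. In either case $\kappa_1\zeta_2=-\kappa_{-1}\zeta_2$ forces $\zeta_2=0$. Then $e=0$, and \eqref{four} gives $\zeta_1=0$.
\end{proof}

The next lemma concerns a truncated Abel equation. Its proof starts from the classical inversion of the cosine kernel by the hyperbolic cosine kernel (see e.g.\ Polyanin and Manzhirov \cite{PM}), and then deals with the truncation.

\begin{Lemma}\label{L2}
Let $d\in\R$ and $0<\gamma<\pi/2$, and let $g$ be bounded and continuous on $[0,\infty)$. If
\[
\int_0^\gamma\cos(kd\sin u)\,g(k\cos u)\,du=0\quad\text{for all }k>0,
\]
then $g=0$.
\end{Lemma}

\begin{proof}
We may assume $d\ge0$. With $q=\cos\gamma$, the hypothesis reads
\[
\int_{qk}^k\frac{\cos(d\sqrt{k^2-v^2})}{\sqrt{k^2-v^2}}\,g(v)\,dv=0 .
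\]
Fix $K>0$, multiply by $k\cosh(d\sqrt{K^2-k^2})/\sqrt{K^2-k^2}$ and integrate over $0<k<K$. The double integral converges absolutely. We change the order of integration and substitute $\sqrt{k^2-v^2}=\sqrt{K^2-v^2}\,\sin t$. This gives $\int_0^Kg(v)J(v)\,dv=0$, where
\[
J(v)=\int_0^{t_v}\cos(\rho_v\sin t)\cosh(\rho_v\cos t)\,dt,\qquad \rho_v=d\sqrt{K^2-v^2},
\]
with $t_v=\arcsin(v\tan\gamma/\sqrt{K^2-v^2})$ for $v\le qK$ and $t_v=\pi/2$ for $v\ge qK$.

The integrand in $J$ equals $\sum_{j\ge0}\rho_v^{2j}\cos(2jt)/(2j)!$. Hence $J=\pi/2$ on $[qK,K]$. Moreover, the integrand is bounded by $\cosh(dK)$, and its derivative in $\rho_v$ is bounded by $\sinh(dK)$. Since $t_v$ and $\rho_v$ are continuous and monotone, $J$ is continuous with total variation at most $(\pi/2)W(K)$, where
\[
W(K)=\cosh(dK)+dK\sinh(dK).
\]
Let $B(v)=\int_0^vg$. Integration by parts yields
\[
\frac\pi2B(K)=\int_0^{qK}B(v)\,dJ(v).
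\]
Put $S(K)=\sup_{0<v\le K}|B(v)|/v\le\sup|g|$. Then $|B(K)|/K\le qW(K)S(qK)$, and since $W$ and $S$ are nondecreasing, $S(K)\le qW(K)S(qK)$. Iterating, we obtain
\[
S(K)\le\sup|g|\prod_{j=0}^{n-1}\{qW(q^jK)\}.
\]
The factors tend to $q<1$, so $S(K)=0$. As $K$ is arbitrary, $B=0$ and $g=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
Let $\sigma=\nu-\tilde\nu$. With the notation of the proof of Theorem \ref{Th1}, choose $\eta$ such that $c(\eta)\ne0$, and put $c=\eta c(\eta)$, $\gamma=\arctan c\neq0$ and $d=-\eta z_2$. Write $U=(\cos\varphi,\eta\sin\varphi)^\top$. Then $\{\eta V>0\}=\{R\sin\varphi>d\}$, and on this event
\[
Z:=(Y-z_1+cd)\cos\gamma=R\cos(\varphi-\gamma).
\]
On $\{V=0\}$ we have $Z=0$ almost surely. So $\E\{\sin(kZ)\I(\eta V>0)\}$ is determined by $\theta$ and $\Pp_\alpha$.

Circles of radius $r\le|d|$ contribute nothing to this expectation, because almost all or none of such a circle lies in the event. For $r>|d|$, let $\varphi_0=\arcsin(d/r)$ and $x_r=\sqrt{r^2-d^2}$, and consider
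\[
\Lambda(u)=\int_{\varphi_0}^{\pi-\varphi_0}\sin\{kr\cos(\varphi-u)\}\,d\varphi .
\]
By symmetry $\Lambda(0)=0$, and
\[
\Lambda'(u)=\sin\{kr\cos(\varphi_0-u)\}-\sin\{kr\cos(\pi-\varphi_0-u)\}=2\cos(kd\sin u)\sin(kx_r\cos u).
\]
The contribution of the circle is $\Lambda(\gamma)/(2\pi)$. Integrating with respect to $\sigma$, we obtain
\[
\int_0^{|\gamma|}\cos(kd\sin u)\,g(k\cos u)\,du=0\quad\text{for all } k>0,\qquad g(k)=\int_{(|d|,\infty)}\sin(kx_r)\,\sigma(dr).
\]
Lemma \ref{L2} gives $g=0$. A finite signed measure on $(0,\infty)$ is determined by its sine transform, and $r\mapsto x_r$ is injective. Thus $\sigma$ is concentrated on $[0,|z_2|]$.

If $z_2=0$, then $\sigma=0$ because its total mass is zero. If $z_2\ne0$ and $R\le|z_2|$, then $V$ has almost surely the sign of $z_2$, so $Y$ is one fixed nonconstant affine function of $RU$. Equality of the laws of $Y$ then means that the rotation invariant signed measure on $\R^2$ with radial part $\sigma$ has a vanishing one-dimensional projection. By rotation invariance its Fourier transform vanishes identically, and so $\sigma=0$.
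\end{proof}

\begin{proof}[Proof of Theorem \ref{Th3}]
Theorem \ref{Th1} gives $\theta=\tilde\theta$, and Theorem \ref{Th2} then gives $\nu=\tilde\nu$.
\end{proof}

The last two proofs use the following bounds for model \eqref{model}. For $\theta$ in a compact set, there are constants $\kappa\in(0,1)$ and $K>1$ such that, for every $\nu$, every $t\ge K$ and $\varepsilon=\pm1$,
\begin{equation}\label{bal}
\Pp(\varepsilon Y>t)\ \ge\ \kappa\,\Pp(R>2t)\ \ge\ \kappa\,\Pp(|Y|>Kt).
\end{equation}
Indeed, if $R$ is large and $U$ lies in a fixed small arc around $(\varepsilon,0)$, then both $\varepsilon T$ and $\varepsilon C$ exceed $R/2$. The second inequality holds because $|Y|$ is at most a constant times $1+R$.

\begin{proof}[Proof of Theorem \ref{Th4}]
Let $Y_1=H_\lambda(Y)$ and $Y_2=H_{\tilde\lambda}(Y)$. Each has the law of the minimum in a model of the form \eqref{model}, so both satisfy \eqref{bal} with common constants. Suppose that $\lambda\ne\tilde\lambda$. One of the ratios $\tilde\lambda/\lambda$ and $(2-\tilde\lambda)/(2-\lambda)$ is then some $p_1>1$, and the other is some $p_2<1$. So, for a suitable sign $\varepsilon$, $|Y_2|$ is of exact order $|Y_1|^{p_1}$ as $\varepsilon Y\to\infty$, and of exact order $|Y_1|^{p_2}$ as $\varepsilon Y\to-\infty$. Fix $1<\beta<1/p_2$. For all large $t$,
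\[
\Pp(|Y_1|>t^\beta)\ge\Pp(-\varepsilon Y_2>t)\ge\kappa\Pp(\varepsilon Y_2>Kt)\ge\kappa\Pp(\varepsilon Y_1>t/K)\ge\kappa^2\Pp(|Y_1|>t).
\]
By iteration, $\Pp(|Y_1|>t^{\beta^n})\ge\kappa^{2n}\Pp(|Y_1|>t)$, and the last probability is positive. Markov's inequality bounds the left hand side by $t^{-p\beta^n}\E|Y_1|^p$, which gives a contradiction for large $n$. Hence $\lambda=\tilde\lambda$, and Theorem \ref{Th3} applies to $(Y_1,\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th5}]
We work on the event of probability one where $\hat F_n\to F_{\alpha_0}$ uniformly. There $Q_n(\hat\alpha_n)\le Q_n(\alpha_0)+1/n\to0$, so $F_{\hat\alpha_n}(\cdot,\delta)\to F_{\alpha_0}(\cdot,\delta)$ in $L^2(\omega)$. These functions are monotone, and the limits are continuous because $\nu_0(\{0\})=0$. The convergence therefore holds at every point, and $\Pp_{\hat\alpha_n}\to\Pp_{\alpha_0}$ weakly. By the first inequality in \eqref{bal}, the sequence $\hat\nu_n$ is tight.

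Let $\alpha^*=(\theta^*,\nu^*)$ be the limit of a subsequence of $\hat\alpha_n$. Along it, the law of $(T,C)$ converges weakly to its law under $\alpha^*$. As the minimum is a continuous function, $Y$ has the same law under $\alpha^*$ as under $\alpha_0$. This law has no atom, so $\nu^*(\{0\})=0$, and ties have probability zero under $\alpha^*$. The continuous mapping theorem now gives $\Pp_{\alpha^*}=\Pp_{\alpha_0}$, and Theorem \ref{Th3} gives $\alpha^*=\alpha_0$. Hence $\hat\alpha_n\to\alpha_0$. The marginal distribution functions converge uniformly because their limits are continuous.
\end{proof}

\end{document}
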